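\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Eisenstein series and central zeros of quadratic twists of modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a fundamental discriminant with $(-1)^{k/2}D>0$. We study the number of Hecke eigenforms $f$ of weight $k$ and level one with $L(f\otimes\chi_D,k/2)=0$. The best known bound for this number is of size $\sqrt{k|D|}$. We show that it is at most the $2$-adic valuation of a ratio of two Dirichlet $L$-values, and that it is $O(\log 2|D|)$ on average over $k$. We also give a bound independent of $k$, which is $(\log\log|D|)^{2+o(1)}$ for almost all $D$. It follows that, in a fixed weight $k$, only a proportion $O(k^{-1/2})$ of the twists by primes with root number $+1$ vanish at the center. The proofs rest on the fact that all eigenforms of a given weight lie on one $2$-adic disc, which also contains the Eisenstein series.
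\end{abstract}

\section{Introduction}

The conjecture of Deligne, Beilinson and Scholl, in the form given by Kontsevich and Zagier \cite{KZ}, predicts that the first non-zero Taylor coefficient of a modular $L$-function at an integer is a period, up to a power of $\pi$. For a newform of even weight $k$ this is known at every integer other than $k/2$, and it is known at $k/2$ when the central value is not zero (see \cite[Chapter 3]{KZ}). The difficulty thus comes entirely from central zeros, above all from those which the functional equation does not force. Such zeros are expected to be very rare. In this paper we show how rare they are for quadratic twists of forms of level one.

Throughout, $k=2\kappa\ge12$, and $\HH_k$ is the set of normalized cuspidal Hecke eigenforms $f=\sum a_f(n)q^n$ of weight $k$ for $\operatorname{SL}_2(\Z)$. It has $k/12+O(1)$ elements. Let $D$ be a fundamental discriminant, possibly $1$, with character $\chi_D$. We call $(k,D)$ \emph{admissible} if $(-1)^\kappa D>0$. This says exactly that $L(f\otimes\chi_D,s)$ has root number $+1$ for $f\in\HH_k$. For admissible $(k,D)$, set
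\[
Z(k,D):=\#\{f\in\HH_k:\ L(f\otimes\chi_D,\kappa)=0\}.
\]
Write $D=\pm2^em$ with $m$ odd and positive, let $r\in\{1,3,5,7\}$ be the residue of $m$ modulo $8$, and let $D_0:=\pm2^er$, with the same sign. This is a fundamental discriminant with $|D_0|\le56$. With $v$ the $2$-adic valuation, normalized by $v(2)=1$, we further set
\[
\lambda(\ell):=2^{v(\ell^2-1)-3}\quad(\ell\text{ an odd prime}),\qquad
\lambda(D):=\sum_{\ell\mid m}\lambda(\ell).
\]

\begin{thm}\label{main}
The following are true, with $(k,D)$ admissible.
\begin{enumerate}
\item[i).] We have
\[
Z(k,D)\le v\left(\frac{L(1-\kappa,\chi_D)}{L(1-\kappa,\chi_{D_0})}\right).
\]
\item[ii).] Independently of $k$, we have $Z(k,D)\le\min\{225\,\lambda(D)^2,\ 180\,m\}$.
\item[iii).] For every $D$ and every $K\ge12$, we have, with an absolute implied constant,
\[
\frac1K\sum_{k\le K}Z(k,D)\ll\log(2|D|).
\]
\end{enumerate}
\end{thm}

The strongest earlier result is the recent bound $Z(k,D)\le\frac98\sqrt{m(k+1)}$ of H. Xue \cite{X2}. It gives non-vanishing for a proportion $1-o(1)$ of the forms when $|D|=o(k)$. Part ii) removes the dependence on the weight. Part iii) gives the proportion $1-o(1)$, among the forms of admissible weight at most $K$, in the range $|D|\le e^{o(K)}$. For typical discriminants one can go much further.

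\begin{cor}\label{almostall}
Let $\delta>0$. For all fundamental discriminants $D$ outside a set of density zero, we have
\[
Z(k,D)\le(\log\log|D|)^{2+\delta}
\]
in all admissible weights $k$ simultaneously.
\end{cor}

For twists by primes, we can fix the weight and let the conductor tend to infinity. For an odd prime $\ell$, let $D_\ell$ be the discriminant of $\Q(\sqrt{(-1)^\kappa\ell})$.

\begin{cor}\label{primes}
If the Hecke field of $f\in\HH_k$ has degree $d$, then the set of primes $\ell$ with $L(f\otimes\chi_{D_\ell},\kappa)=0$ has upper density at most $15/\sqrt d$. Further, if $\HH_k$ is not empty, then
\[
\limsup_{Y\to\infty}\frac{\#\{(f,\ell):\ f\in\HH_k,\ 2<\ell\le Y,\ L(f\otimes\chi_{D_\ell},\kappa)=0\}}{\#\HH_k\cdot\pi(Y)}\ll\frac1{\sqrt k}.
\]
\end{cor}

The rank zero part of Goldfeld's conjecture, transposed to twists by primes, predicts that this limit is $0$. The corollary confirms the prediction up to an error which tends to zero with $1/k$.

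\medskip
\noindent{\bf Example.} Take $D=17$, so that $D_0=1$ and $4\mid k$. We have $L(-1,\chi_{17})=-4$, and \eqref{KL} below shows that $v(L(1-\kappa,\chi_{17}))=2$ for all even $\kappa$. Since $v(\zeta(1-\kappa))=-1-v(\kappa)$, part i) reads
\[
Z(k,17)\le2+v(k).
\]
For $k=1000004$ there are $83333$ eigenforms. The bound of \cite{X2} allows $4638$ of their twists by $\chi_{17}$ to vanish at the center, and ours allows $4$.

\section{Earlier work, method, and plan of the paper}

Non-vanishing in families is traditionally studied through mollified moments. In this way H. Iwaniec and P. Sarnak \cite{IS} reached the proportion $1/2$ among forms with root number $+1$, on average over the weight. O. Balkanova and D. Frolenkov \cite{BF} reached $1/5$ in a single large weight. For twists of particular forms by primes, see M. Chida and S. Wakatsuki \cite{CW}.

In level one, the situation was changed by S. Jin \cite{J}, who proved Zagier's conjecture that $Z(k,1)=0$, together with its analogue for several small $D$. He restricts an eigenform of half-integral weight to a residue class modulo $8$, reduces it modulo $2$, and applies the description of the mod $2$ Hecke algebra due to J.-L. Nicolas and J.-P. Serre \cite{NS1,NS2}. Xue \cite{X1,X2} also works modulo $2$. In \cite{X2} he treats all $D$, odd or even, proves the bound quoted above, and finds explicit families of $D$ with $Z(k,D)=0$ in all weights.

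Our first step is a version of this reduction for whole lattices of forms, and its main ideas are those of \cite{J,X2}. It produces a power series $t\in\Z_2[[x,y]]$ such that $L(f\otimes\chi_D,\kappa)$ vanishes exactly when $t(a_f(3),a_f(5))=0$.

The new step is the count of these zeros. A power series in two variables vanishes along a curve, which might contain many eigenforms. We show that, in a fixed weight, the second variable can be eliminated. Every power series over $\Z_2$ in $T_3$ and $T_5$ is a polynomial with integral coefficients in $(T_3-4)/\mu$, where $v(\mu)$ is slightly larger than $2$ (Theorem \ref{disc}). The eigenvalues of $T_3$ are all congruent modulo $8$. Hence each cuspidal zero of this polynomial contributes almost a factor $2$ to its value at the Eisenstein series, and that value is known and non-zero.

Our starting point was the work of N. Diamantis and L. Rolen \cite{DR}, which is motivated by the conjecture recalled above, and in which the Eisenstein series serves as the computable model for a question about zeros attached to cusp forms. Deducing non-vanishing from an Eisenstein congruence, when the Eisenstein value is a $p$-adic unit, goes back to B. Mazur \cite{Ma} and, in level one, to W. Kohnen \cite{Ko2}. Theorem \ref{main} i) needs no such hypothesis. The expectation that $p$-adic analysis should bound multiplicities independently of the weight comes from K. Ardakov and S. Wadsley \cite{AW} and W. Fu \cite{Fu}, although we do not use their results. Finally, for $D<0$ and $m>1$, the number $\lambda(D)-1$ is the $2$-adic Iwasawa $\lambda$-invariant of $\Q(\sqrt D)$, by B. Ferrero \cite{Fe} and Y. Kida \cite{Ki}. This explains our notation.

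The series $t$ is constructed in Section \ref{series}. The zero estimate is proved in Section \ref{zeros}, and the results of the introduction are deduced in Section \ref{proofs}. Section \ref{rest} describes what remains open.

\section{Power series associated to central values of twists}\label{series}

We fix an embedding of $\overline\Q$ in $\overline\Q_2$. By a theorem of Hatada \cite{H},
\begin{equation}\label{hatada}
a_f(\ell)\equiv1+\ell\pmod 8\qquad(f\in\HH_k,\ \ell\text{ an odd prime}).
\end{equation}
The eigenvalues $1+\ell^{k-1}$ of the Eisenstein series $E_k$ satisfy the same congruence. For $t\in\Z_2[[x,y]]$ we can therefore set
\[
t(f):=t(a_f(3),a_f(5)),\qquad t(E_k):=t(1+3^{k-1},1+5^{k-1}).
\]
We write $\bar t$ for the reduction of $t$ modulo $2$.

\subsection{Modular forms modulo $2$}

The level one forms modulo $2$ make up the ring $\F_2[\Delta]$, where $\Delta=\sum_{j\ge0}q^{(2j+1)^2}$. For an odd prime $\ell$, the Hecke operator is
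\[
T_\ell\sum c(n)q^n=\sum\big(c(\ell n)+c(n/\ell)\big)q^n .
\]
It lowers the degree in $\Delta$ and preserves $\Delta\F_2[\Delta]$. If $a_n$ denotes the $n$-th Fourier coefficient, then $a_n=a_1\circ T_n$ for odd $n$. Let $\FF$ be the span of the odd powers of $\Delta$. It consists of the elements of $\F_2[\Delta]$ supported on odd exponents. We use the following results of Nicolas and Serre.

\begin{enumerate}
\item[(A)] The completed algebra generated by the $T_\ell$ on $\FF$ is $\F_2[[x,y]]$, with $x=T_3$ and $y=T_5$ \cite[Th.~4.1]{NS2}. We write $\ord\tau$ for the least total degree of a monomial in $\tau\in\F_2[[x,y]]$.
\item[(B)] If $r\in\{1,3,5,7\}$ and $n\equiv r\pmod 8$, then $T_n\in T_r\cdot\F_2[[x^2,y^2]]$. Indeed, by \cite[\S7]{NS2}, $T_\ell$ lies in $1$, $x$, $y$ or $xy$ times $\F_2[[x^2,y^2]]$ according as $\ell\equiv1,3,5$ or $7\pmod 8$, and $T_7$ is $xy$ times a unit.
\item[(C)] If $\ord\tau=d<\infty$, then $\tau\Delta^n\ne0$ for some odd $n\le4d^2+1$. Indeed, the proof of \cite[Th.~4.1]{NS2} gives such an $n$ with ``code'' $[a,b]$, where $a+b=d$. This means that $n=1+2a'+4b'$, where $a'\le a^2$ and $b'\le b^2$ are obtained by reading the binary digits of $a$ and $b$ in base $4$.
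\item[(D)] For $\ell\in\{3,5\}$ and any polynomial $g$ over $\F_2$, we have $T_\ell\,g(\Delta)=\sum_ig(Y_i)$, where the $Y_i$ are the $\ell+1$ roots of $(Y+\Delta)^{\ell+1}+\Delta Y$ \cite[\S3]{NS1}.
\end{enumerate}

The next lemma is well known. The argument also appears in \cite[Lemma 5]{J}.

\begin{lem}\label{reduction}
Let $g\in\Z[[q]]$ be a modular form of integral or half-integral weight on some $\Gamma_0(2^s)$, with a character of order at most $2$. If $g$ is supported on odd exponents, then its reduction modulo $2$ lies in $\FF$.
\end{lem}

\begin{proof}
We may assume $s\ge4$. Let $U$ be the operator $\sum c(n)q^n\mapsto\sum c(2n)q^n$. The form $g^{2^{s-2}}$ has even integral weight and trivial character, and $U$ maps such forms of level $2^j$ to level $2^{j-1}$ for $j\ge2$. Thus $U^{s-2}(g^{2^{s-2}})$ is a form on $\Gamma_0(4)$, and it is congruent to $g$ modulo $2$.

Forms of weight $2w$ on $\Gamma_0(4)$ have the basis $\theta^{4(w-i)}G^i=q^i+\cdots$, $0\le i\le w$, where $\theta=\sum_{n\in\Z}q^{n^2}$ and $G=\sum_{n\text{ odd}}\sigma_1(n)q^n$. Forms with integral coefficients have integral coordinates in this basis. Since $\theta\equiv1$ and $G\equiv\Delta$, the reduction of $g$ lies in $\F_2[\Delta]$, and hence in $\FF$.
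\end{proof}

\begin{lem}\label{order}
For each odd prime $\ell$, we have $\ord T_\ell\le\lambda(\ell)$.
\end{lem}

\begin{proof}
Let $s$ be large in terms of $\ell$, and let $\psi$ be an even character of conductor $2^{s+2}$, so of order $2^s$. The Eisenstein series
\[
\sum_{n\ge1}\alpha(n)q^n,\qquad \alpha(n):=\sum_{ab=n}\psi(a)\overline\psi(b)b^3,
\]
is a normalized eigenform of weight $4$ on $\Gamma_0(2^{2s+4})$, supported on odd exponents. Its Galois conjugates lie in the same space. Therefore Lemma \ref{reduction} applies to its coordinates in a $\Z$-basis of $\Z[\psi]$, and its reduction is an eigenvector in $\FF\otimes\Z[\psi]/(2)$. If $\nu=\ord T_\ell$, it follows that
\[
\alpha(\ell)\in(\alpha(3),\alpha(5))^\nu+(2).
\]
Now $\psi(\ell)$ has order $2^s/\lambda(\ell)$, and $\alpha(\ell)\equiv\overline\psi(\ell)(1+\psi(\ell)^2)\pmod 2$. Hence $v(\alpha(\ell))=2^{2-s}\lambda(\ell)<1$. In the same way $v(\alpha(3))=v(\alpha(5))=2^{2-s}$, and the lemma follows.
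\end{proof}

\subsection{Construction of the power series}

Let $M^+$ be Kohnen's plus space of weight $\kappa+\frac12$ on $\Gamma_0(4)$ \cite{Ko1}. It has a basis with integral Fourier coefficients. For odd primes $\ell$ it carries commuting operators $T(\ell^2)$, which replace the coefficient $c(n)$ by
\begin{equation}\label{halfhecke}
c(\ell^2n)+\left(\frac{(-1)^\kappa n}{\ell}\right)\ell^{\kappa-1}c(n)+\ell^{k-1}c(n/\ell^2).
\end{equation}
To each $f\in\HH_k$ there corresponds a non-zero $g_f=\sum c_f(n)q^n\in M^+$, with real algebraic coefficients and eigenvalues $a_f(\ell)$. By Kohnen and Zagier \cite[Th.~1]{KoZ}, there is a constant $C_f>0$ such that
\begin{equation}\label{KZformula}
c_f(|D|)^2=C_f\,|D|^{\kappa-1/2}L(f\otimes\chi_D,\kappa)
\end{equation}
whenever $(k,D)$ is admissible. The space $M^+$ also contains Cohen's Eisenstein series \cite{C}. It has the eigenvalues $1+\ell^{k-1}$, and its $|D|$-th coefficient is $L(1-\kappa,\chi_D)\ne0$.

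We also need a case of a theorem of Waldspurger \cite[Th.~4]{W} (see also \cite[Th.~B]{FH}). If $(k,D_0)$ is admissible and $f\in\HH_k$, there is a fundamental discriminant $D'$ such that $D'/D_0$ is a square in $\mathbb R$ and in $\Q_2$, and $L(f\otimes\chi_{D'},\kappa)\ne0$.

\begin{prop}\label{tD}
For each admissible $(k,D)$, there is a series $t\in\Z_2[[x,y]]$ with the following properties.
\begin{enumerate}
\item[i).] In $\F_2[[x,y]]$ we have $\bar t^{\,2}\,T_r=T_m$.
\item[ii).] We have $t(E_k)=L(1-\kappa,\chi_D)/L(1-\kappa,\chi_{D_0})$.
\item[iii).] For $f\in\HH_k$, we have $t(f)=0$ if and only if $L(f\otimes\chi_D,\kappa)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $g=\sum c(n)q^n\in M^+$, set
\[
g^\flat:=\sum_{n\equiv r\ (\mathrm{mod}\ 8)}c(2^en)q^n .
\]
This is a linear combination of twists of $U^eg$ by characters modulo $8$. All these characters are real, so $g^\flat$ is a form of weight $\kappa+\frac12$ and $2$-power level, with a character of order at most $2$ \cite[Prop.~1.5 and Lemma 3.6]{Sh1}.

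Let $\Lambda$ be the $\Z_2$-span of those $g^\flat$, with $g\in M^+$ rational, which lie in $\Z[[q]]$. It is a saturated submodule of $\Z_2[[q]]$ of finite rank. By Lemma \ref{reduction}, we have $\Lambda/2\Lambda\subset\FF$.

Since $\ell^2\equiv1\pmod8$, formula \eqref{halfhecke} shows that $T(\ell^2)$ induces an operator on $\Lambda$. Modulo $2$, this operator replaces the coefficient $\gamma(n)$ by
\[
\gamma(\ell^2n)+\gamma(n)\quad\text{if }\ell\nmid n,\qquad
\gamma(\ell^2n)+\gamma(n/\ell^2)\quad\text{if }\ell\mid n .
\]
It therefore agrees with $T_\ell^2$ on $\Lambda/2\Lambda$. In particular it is topologically nilpotent, and we can make $\Lambda$ and its dual $\Lambda^*$ into $\Z_2[[x,y]]$-modules by letting $x$ and $y$ act as $T(9)$ and $T(25)$.

For $n\equiv r\pmod8$, use (B) to write $T_n=T_r\,\tau_n(x^2,y^2)=T_r\tau_n^2$ with $\tau_n\in\F_2[[x,y]]$. On $\Lambda/2\Lambda$ we then have
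\[
a_n=a_1\circ T_n=a_r\circ\tau_n(T(9),T(25)).
\]
The functionals $a_n$ span $\Lambda^*/2\Lambda^*$, so $a_r$ generates $\Lambda^*$ by Nakayama's lemma. If $t_0$ is a lift of $\tau_m$, then $a_m-t_0a_r\in2\Lambda^*$, and so $a_m-t_0a_r=2t_1a_r$ for some $t_1$. The series $t:=t_0+2t_1$ satisfies i), and $a_m=t\,a_r$.

Evaluating this identity on $g^\flat$, with $g$ Cohen's series, gives ii). Evaluating it on $g_f^\flat$ gives
\[
c_f(|D|)=t(f)\,c_f(|D_0|).
\]
An identity of the same kind holds for the discriminant $D'$ of Waldspurger's theorem, since $D'$ has the same $e$ and $r$ as $D$. As $c_f(|D'|)\ne0$, we obtain $c_f(|D_0|)\ne0$. Now iii) follows from \eqref{KZformula}.
\end{proof}

\section{Zeros of power series in Hecke operators}\label{zeros}

This section concerns only the space $M_k$ of level one forms of weight $k$. Its goal is the following estimate.

\begin{thm}\label{zeroest}
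Let $t\in\Z_2[[x,y]]$, and let $z$ be the number of $f\in\HH_k$ with $t(f)=0$.
\begin{enumerate}
\item[i).] We have $z\le v(t(E_k))$.
\item[ii).] If $\bar t\,\Delta^n\ne0$ for some odd $n\ge1$, then $z\le180\,n$.
\end{enumerate}
\end{thm}

We will expand modular forms around the point $j=0$, which is supersingular at $2$. Near this point, $T_3-4$ behaves like a multiple of the third derivative.

\subsection{Polynomials associated to modular forms}

Let $\zeta$ be a primitive cube root of unity. We use the cubic theta functions $a(\tau)=1+6q+\cdots$, $b(\tau)=1-3q+\cdots$ and $c(\tau)=3q^{1/3}+\cdots$ of weight one. They satisfy $c(\tau+1)=e^{2\pi i/3}c(\tau)$ and (see \cite{BBG1,BBG2})
\begin{gather}
a^3=b^3+c^3,\qquad a(\tau/3)=a+2c,\qquad b(\tau/3)=a-c,\label{cubic}\\
E_4=a(a^3+8c^3),\quad E_6=a^6-20a^3c^3-8c^6,\quad \Delta=\tfrac1{27}c^3(a^3-c^3)^3.\label{generators}
\end{gather}
Thus each $f\in M_k$ equals $\Psi_f(a,c)$ for a unique homogeneous polynomial $\Psi_f$ of degree $k$, which involves its second variable only through its cube. One checks on $E_4$ and $E_6$ that
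\begin{equation}\label{invariance}
\Psi_f(a+2c,a-c)=(-3)^\kappa\Psi_f(a,c).
\end{equation}
We associate to $f$ the polynomial
\[
F(u):=\Psi_f(u,1),
\]
and we identify $f$ with $F$ from now on. All exponents occurring in $F$ are congruent to $k$ modulo $3$. We let $\pr$ be the projection of a power series in $u$ onto its terms with such exponents.

Let $\vartheta\in1+8\Z_2$ be the cube root of $9$, and define elements of $\Z_2[[u]]$ by
\begin{gather*}
\beta:=(1-u^3)^{1/3},\qquad \gamma:=\vartheta(1+u+u^2)^{1/3},\\
N:=u+2+2\gamma,\qquad M:=u+2-\gamma .
\end{gather*}
The series $\beta$ and $M$ are units.

\begin{lem}\label{T3formula}
For $F\in M_k$, we have
\[
T_3F=\tfrac13(-3)^\kappa\beta^kF(-u/\beta)+(-3)^{-\kappa}\pr\big(M^kF(N/M)\big).
\]
\end{lem}

\begin{proof}
We have $T_3f=3^{k-1}f(3\tau)+\frac13\sum_{j=0}^2f\big(\frac{\tau+j}3\big)$. By \eqref{cubic}, $a(3\tau)=(a+2b)/3$ and $c(3\tau)=(a-b)/3$. Hence \eqref{invariance} gives $3^{k-1}f(3\tau)=\frac13(-3)^\kappa\Psi_f(a,b)$. When $(a,c)=(u,1)$, we have $b^3=(-\beta)^3$. Since $k$ is even, this accounts for the first term.

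Next, $c(\tau/3)^3=(a+2c)^3-(a-c)^3=9c(a^2+ac+c^2)$. So $f(\tau/3)$ is a homogeneous polynomial of degree $k$ in $a$ and $c$, whose value at $(u,1)$ is
\[
H(u):=\Psi_f(u+2,\gamma)=(-3)^{-\kappa}\Psi_f(N,M)=(-3)^{-\kappa}M^kF(N/M).
\]
The translations of $\tau$ multiply $c$ by the cube roots of unity. The sum over $j$ therefore contributes $\frac13\sum_j\zeta^{jk}H(\zeta^{-j}u)=\pr H$.
\end{proof}

For $T_5$ we need only the shape of the corresponding formula. Set $W:=\Z_2[\zeta]$.

\begin{lem}\label{T5formula}
There are $h_i,g_i\in W[[u]]$, $1\le i\le6$, with $g_i(0)\in4W$, such that
\[
T_5F=\sum_ih_i\cdot F(g_i)\qquad\text{for all }F\in M_k.
\]
\end{lem}

\begin{proof}
We view modular forms as functions of an elliptic curve with a differential \cite[Chapter 1]{Ka}. The Hesse cubic $\mathcal E_u\colon X_0^3+X_1^3+X_2^3=3uX_0X_1X_2$, with $u^3-1$ invertible, is the universal elliptic curve with full level $3$ structure of determinant $\zeta$ over $W$ (see \cite[\S4]{FO}). Away from $6$ it has the Weierstrass model
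\[
y^2=x^3-27u(u^3+8)x+54(u^6-20u^3-8).
\]
Comparing with \eqref{generators}, we see that it has a differential $\omega_u$ with $f(\mathcal E_u,\omega_u)=F(u)$ for all $f$. This differential is a generator also at $2$, because $\Delta(\mathcal E_u,\omega_u)=(u^3-1)^3/27$ is a unit.

Consider $\mathcal E_u$ over the complete local ring $R=W[[u]]$. Its special fibre is the Fermat cubic over $\F_4$. This curve has $9$ points, so it is supersingular and its Frobenius is multiplication by $-2$. Thus the six subgroups $C$ of order $5$ of $\mathcal E_u$ are defined over $R$. The special fibre of each quotient $\mathcal E_u/C$ also has Frobenius $-2\equiv1\pmod3$, so the $3$-torsion of $\mathcal E_u/C$ is constant over $R$. Hence $\mathcal E_u/C\cong\mathcal E_g$ for some $g\in R$.

The isogenies are \'etale, and the geometric definition of $T_5$ now expresses $T_5F$ as a sum of six terms $h\cdot F(g)$ with $h\in R$. The special fibre of $\mathcal E_g$ is supersingular, so it has $j=0$. Since $j(\mathcal E_g)=27g^3(g^3+8)^3/(g^3-1)^3$, this gives $g(0)\in2W$.

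If $g(0)\notin4W$, there is a cube root of unity $\xi$ with $g(0)+2\xi\in4W$. By \eqref{invariance},
\[
F(g)=\Psi_f(g,\xi)=(-3)^{-\kappa}(g-\xi)^kF\left(\frac{g+2\xi}{g-\xi}\right),
\]
which is a term of the required kind.
\end{proof}

\subsection{The operator $T_3$ as a third derivative}

Fix a rational number $\varepsilon$ with $0<\varepsilon<1/5$. Let $\OO$ be the ring of integers of a finite extension of $\Q_2(\zeta)$ containing an element $\rho$ with $v(\rho)=1-\varepsilon$, and let $\varpi$ be a uniformizer. For power series over $\OO[1/2]$, we set
\[
\partial:=\rho\frac d{du},\qquad b_n(F):=(\partial^nF)(0),\qquad w(F):=\inf_{n\ge0}v(b_n(F)).
\]
Thus $w(u^n)=n(1-\varepsilon)+v(n!)$. Leibniz's rule gives $w(FG)\ge w(F)+w(G)$. So $B:=\{F:w(F)\ge0\}$ is a ring containing $\OO[[u]]$. Neither $\partial$ nor $\pr$ decreases $w$. We recall that $v(n!)=n-s_2(n)$, where $s_2(n)$ is the sum of the binary digits of $n$.

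\begin{lem}\label{compose}
Let $F\in B$ be a polynomial, and let $g\in\OO[[u]]$ satisfy $g(0)\in4\OO$. Then $F(g)\in B$. If, further, $\eta\in\OO[[u]]$ and $w(\eta/\rho)\ge s\ge1$, then
\[
w\big(F(g+\eta)-F(g)\big)\ge s.
\]
\end{lem}

\begin{proof}
Write $g/\rho=\alpha+G$, where $\alpha$ is constant and $G(0)=0$. Then $v(\alpha)>1$ and $G\in B$. We have $\alpha^n/n!\in\OO$. Also $G^n/n!\in B$ by induction on $n$, because for $n\ge1$ it has no constant term and $\partial(G^n/n!)=\partial G\cdot G^{n-1}/(n-1)!$. Hence $F(g)=\sum_nb_n(F)(\alpha+G)^n/n!$ lies in $B$.

For the second claim, Taylor's formula gives
\[
F(g+\eta)-F(g)=\sum_{n\ge1}(\partial^nF)(g)\,\frac{(\eta/\rho)^n}{n!}.
\]
By the first claim, the $n$-th term has $w\ge ns-(n-1)\ge s$.
\end{proof}

Let $\mathcal L$ be the set of $F\in M_k(\OO[1/2])$ with $w(F)\ge0$. This is an $\OO$-lattice. By Lemmas \ref{T5formula} and \ref{compose}, it is stable under $T_5$. Set $\mu:=32/\rho^3$, so that
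\[
v(\mu)=2+3\varepsilon .
\]

\begin{prop}\label{third}
For $F\in\mathcal L$, we have $w(T_3F-4F-\mu\,\partial^3F)>2+3\varepsilon$.
\end{prop}

\begin{proof}
We write $G\sim G'$ if $w(G-G')>2+3\varepsilon$. Consider the ideals
\[
I:=(8,4u,u^2),\qquad J:=(16,8u,2u^2,u^3)
\]
of $\Z_2[[u]]$. Since $w(u)=1-\varepsilon$, $w(u^2)=3-2\varepsilon$ and $w(u^3)=4-3\varepsilon$, the elements of $I$ and of $\rho^{-1}J$ have $w\ge3-2\varepsilon$. This exceeds $2+3\varepsilon$ because $\varepsilon<1/5$.

Clearly $\beta^k\equiv1\pmod I$ and $-u/\beta\equiv-u\pmod J$. From $\gamma=\vartheta(1+\frac13u+\frac29u^2+\cdots)$ we obtain
\begin{align*}
M&=(2-\vartheta)+(1-\vartheta/3)u+\cdots,\\
N-(4-u)M&=6(\vartheta-1)+(\vartheta-1)u+(\vartheta+1)u^2+\cdots .
\end{align*}
As $\vartheta\equiv1\pmod8$, this shows that $M^2\equiv1\pmod I$ and $N/M\equiv4-u\pmod J$. Lemmas \ref{T3formula} and \ref{compose}, together with $9^{\kappa}\equiv1\pmod 8$, now give
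\[
T_3F\sim(-3)^\kappa\left(\tfrac13F(-u)+\pr F(4-u)\right).
\]
The exponents occurring in $F^{(n)}$ are congruent to $k-n$ modulo $3$. Hence
\[
\pr F(4-u)=\sum_{3\mid n}\frac{4^n}{n!}F^{(n)}(-u).
\]
The $n$-th term has $w\ge2n-v(n!)-n(1-\varepsilon)=s_2(n)+n\varepsilon$. A positive multiple of $3$ has $s_2(n)\ge2$, so the terms with $n\ge6$ can be dropped. We are left with
\[
T_3F\sim\tfrac13(-3)^\kappa\big(4F(-u)+\mu\,(\partial^3F)(-u)\big).
\]
Finally, $\frac13(-3)^\kappa$ is odd, and $G(-u)\equiv G(u)\pmod{2B}$ for every $G\in B$. Since $3>2+3\varepsilon$, the right-hand side is $\sim4F+\mu\,\partial^3F$.
\end{proof}

We can now eliminate $T_5$. The operators $T_3$ and $T_5$ are topologically nilpotent on $M_k(\Z_2)$, so any $t\in\Z_2[[x,y]]$ defines an operator $t(T_3,T_5)$ on this space.

\begin{thm}\label{disc}
The operator $X:=(T_3-4)/\mu$ preserves $\mathcal L$. For every $t\in\Z_2[[x,y]]$, there is a polynomial $P$ with coefficients in $\OO$ such that $t(T_3,T_5)=P(X)$ on $M_k$.
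\end{thm}

\begin{proof}
By Proposition \ref{third}, we have $XF\equiv\partial^3F\pmod{\varpi B}$ for $F\in\mathcal L$. In particular $X\mathcal L\subset\mathcal L$.

Let $n_0\in\{0,1,2\}$ be the residue of $k$ modulo $3$. By the definition of $\mathcal L$, the dual lattice $\mathcal L^*$ is generated by the functionals $b_{n_0+3i}$, $i\ge0$. The congruence above says that $b_n\circ X\equiv b_{n+3}\pmod{\varpi\mathcal L^*}$. By Nakayama's lemma, $b_{n_0}$ generates $\mathcal L^*$ as an $\OO[X]$-module.

The operator $t(T_3,T_5)$ preserves $\mathcal L$, because $T_3$ and $T_5$ do. So $b_{n_0}\circ t(T_3,T_5)=b_{n_0}\circ P(X)$ for some polynomial $P$ over $\OO$. Both operators commute with $X$. They therefore agree on all of $\mathcal L^*$, and hence on $M_k$.
\end{proof}

\subsection{Counting the zeros}

\begin{proof}[Proof of Theorem \ref{zeroest}]
Let $x_f$ and $x_E$ be the eigenvalues of $X$ on $f\in\HH_k$ and on $E_k$. They lie in $\OO$. They are distinct, since $X$ is diagonalizable and has a cyclic vector on the dual of $M_k$. Enlarging $\OO$ if necessary so that it contains them, we obtain from Theorem \ref{disc}
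\begin{equation}\label{factor}
t(T_3,T_5)=P_1(X)\prod_{t(f)=0}(X-x_f),
\end{equation}
where $P_1$ has coefficients in $\OO$.

We first prove i). By \eqref{hatada}, we have $v(x_E-x_f)\ge3-v(\mu)=1-3\varepsilon$. Applying \eqref{factor} to $E_k$ gives $v(t(E_k))\ge(1-3\varepsilon)z$, and we let $\varepsilon$ tend to $0$.

For ii), we begin by showing that $\bar t$ must lower degrees considerably when $z$ is large. Take rational numbers $0<\varepsilon'<\varepsilon<1/5$, with corresponding $\mu'$ and $\mu$. The operator attached to $\varepsilon'$ is $(\mu/\mu')X$, and its eigenvalues lie in $(\mu/\mu')\OO$. So \eqref{factor}, written for $\varepsilon'$, shows that
\[
t(T_3,T_5)\in(\mu/\mu')^z\,\OO[X].
\]
Let $F\in M_k(\Z_2)$ and $G:=t(T_3,T_5)F$. By \eqref{generators}, $F$ is a polynomial in $u$ over $\Z_2$, so it lies in $\mathcal L$. Hence $w(G)\ge3(\varepsilon-\varepsilon')z$, and the coefficient of $u^j$ in $G$ has valuation at least
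\[
3(\varepsilon-\varepsilon')z-(2-\varepsilon)j .
\]
Letting $\varepsilon\to1/5$ and $\varepsilon'\to0$, we see that this coefficient is even for $j<z/3$.

Let $d_k:=\#\HH_k$, so that $k\le12d_k+14$. The module $M_k(\Z_2)$ has a basis of monomials $E_4^{\alpha}E_6^{\alpha'}\Delta^i$, one for each $0\le i\le d_k$. Modulo $2$, the $i$-th monomial has $q$-expansion $\Delta^i$, and by \eqref{generators} its associated polynomial is $u^{k-12i}(u^3-1)^{3i}$. Therefore, if the $q$-expansion of $G$ reduces to a non-zero polynomial of degree $i$ in $\Delta$, then the coefficient of $u^{k-12i}$ in $G$ is odd, and
\begin{equation}\label{drop}
z\le3(k-12i).
\end{equation}

It remains to find $F$ for which $i$ is close to $d_k$. If $n>d_k$, then $z<n$ and we are done. Otherwise, let $h$ be the power of $2$ with $2n\le h<4n$, and let $Q\ge0$ be the largest multiple of $h$ with $Q+n\le d_k$. Then $d_k\le Q+5n-2$.

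Extend the degree function from $\F_2(\Delta)$ to an algebraic closure, as minus a valuation. Write the roots in (D) as $Y_j=\Delta(1+\eta_j)$. Then $\eta_j^{\ell+1}=\Delta^{1-\ell}(1+\eta_j)$, which forces
\[
\deg\eta_j=\frac{1-\ell}{1+\ell}\le-\frac12 .
\]
In characteristic $2$ we have $(1+\eta_j)^Q=(1+\eta_j^h)^{Q/h}$. Thus (D) implies that
\[
\deg\big(T(\Delta^Qg)-\Delta^Q\,Tg\big)\le Q+\deg g-h/2\qquad(g\in\F_2[\Delta])
\]
for $T=T_3$ and $T=T_5$. These operators do not raise degrees, so the inequality extends to their products, and then to $T=\bar t$.

Take $g=\Delta^n$. The right-hand side is at most $Q$, whereas $\Delta^Q\,\bar t\Delta^n$ has degree at least $Q+1$. So $\bar t\Delta^{Q+n}$ has degree $i\ge Q+1$. We apply \eqref{drop} to the basis monomial $F$ which reduces to $\Delta^{Q+n}$, and find
\[
z\le3\big(12(Q+5n-2)+14-12(Q+1)\big)<180\,n.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} We have not tried to optimize the constants in this argument.

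\section{Central zeros of twisted $L$-functions}\label{proofs}

\subsection{Bounds in a single weight}

\begin{proof}[Proof of Theorem \ref{main} i) and ii)]
Let $t$ be the series of Proposition \ref{tD}. Then $Z(k,D)$ is the number $z$ of Theorem \ref{zeroest}, and i) follows at once.

For ii), we use $\bar t^{\,2}T_r=T_m$. Since $a_1(T_m\Delta^m)=a_m(\Delta^m)=1$, we have $\bar t\Delta^m\ne0$. Hence $Z(k,D)\le180\,m$.

Now let $d:=\ord\bar t$. As $m$ is squarefree, Lemma \ref{order} gives $2d\le\ord T_m\le\lambda(D)$. If $d=0$, then $t$ is a unit and $Z(k,D)=0$. If $d\ge1$, then (C) and Theorem \ref{zeroest} ii) give
\[
Z(k,D)\le180(4d^2+1)\le900\,d^2\le225\,\lambda(D)^2.\qedhere
\]
\end{proof}

\subsection{Averages over the weight}

\begin{proof}[Proof of Theorem \ref{main} iii)]
If $m=1$, then $Z(k,D)=0$ by ii), so we assume that $m>1$. Let $\kappa_0=2$ if $D>0$ and $\kappa_0=3$ if $D<0$. The admissible weights are those with $\kappa\equiv\kappa_0\pmod2$. Since $|D|$ is not a power of $2$, Iwasawa's construction of the $2$-adic $L$-function \cite[Th.~7.10]{Wa} gives, after a change of variable, a series $G\in\Z_2[[T]]$ with
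\begin{equation}\label{KL}
G(y_\kappa)=\big(1-\chi_D(2)2^{\kappa-1}\big)L(1-\kappa,\chi_D),\qquad y_\kappa:=5^{\kappa-\kappa_0}-1\in8\Z_2,
\end{equation}
for all $\kappa\ge2$ with $\kappa\equiv\kappa_0\pmod2$. The Euler factor is a unit.

We use the formula
\[
L(1-\kappa,\chi_D)=-\frac{|D|^{\kappa-1}}{\kappa}\sum_{j=1}^{|D|}\chi_D(j)B_\kappa\big(j/|D|\big),
\]
where $B_\kappa$ is the Bernoulli polynomial. It shows that $36|D|\,L(1-\kappa_0,\chi_D)$ is an integer of size $O(|D|^4)$. This integer is not zero, so
\[
V:=v(G(0))\ll\log(2|D|).
\]
Bernoulli numbers have valuation at least $-1$, so the same formula for $D_0$ gives $v(L(1-\kappa,\chi_{D_0}))\ge-4-v(\kappa)$.

By the Weierstrass preparation theorem, $G$ is a unit times $2^{\nu}\prod_i(T-\alpha_i)$, with $\nu\ge0$ and $v(\alpha_i)>0$. Then $V=\nu+\sum_iv(\alpha_i)$. If $v(\alpha_i)<3$, then $v(y_\kappa-\alpha_i)=v(\alpha_i)$, and there are at most $V/3$ other roots. From i) and the trivial bound $Z(k,D)\le K$, we obtain, for $k\le K$,
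\[
Z(k,D)\le4+v(\kappa)+V+\sum_{v(\alpha_i)\ge3}\min\{K,\,v(y_\kappa-\alpha_i)\}.
\]
Since $v(y_\kappa-y_{\kappa'})=2+v(\kappa-\kappa')$, at most $2^{2-j}K+1$ values of $\kappa\le K$ satisfy $v(y_\kappa-\alpha_i)\ge j$. Summing over $0\le j\le K$, we see that each root contributes $O(K)$ to the sum over $k\le K$. The terms $v(\kappa)$ also contribute $O(K)$. Hence $\sum_{k\le K}Z(k,D)\ll K(1+V)$.
\end{proof}

\subsection{Varying the discriminant}

For $j\ge0$, we have $\lambda(\ell)\ge2^j$ exactly when $\ell\equiv\pm1\pmod{2^{j+2}}$. These primes have density $2^{-j}$.

\begin{proof}[Proof of Corollary \ref{almostall}]
Let $Y$ be large and set $R:=\log\log Y$. By the Brun--Titchmarsh inequality and partial summation,
\[
\sum_{\ell\le Y,\ \lambda(\ell)\ge2^j}\frac1\ell\ll2^{-j}R
\]
uniformly in $j$. Hence only $O(Y/R)$ discriminants with $|D|\le Y$ have an odd prime factor with $\lambda(\ell)>R^2$. Further,
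\[
\sum_{|D|\le Y}\ \sum_{\ell\mid m,\ \lambda(\ell)\le R^2}\lambda(\ell)\ll Y\sum_{2^j\le R^2}2^j\cdot2^{-j}R\ll YR\log R .
\]
So $\lambda(D)\le R(\log R)^2$ for all but $o(Y)$ discriminants with $|D|\le Y$. The corollary now follows from Theorem \ref{main} ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{primes}]
The pair $(k,D_\ell)$ is admissible, and $\lambda(D_\ell)=\lambda(\ell)$. If $L(f\otimes\chi_{D_\ell},\kappa)=0$, then the same holds for all $d$ Galois conjugates of $f$, by Shimura \cite[Th.~1]{Sh2}. Thus $d\le225\,\lambda(\ell)^2$. The primes with $\lambda(\ell)\ge\sqrt d/15$ have density at most $15/\sqrt d$, which proves the first claim.

For the second, let $J\ge0$ be the least integer with $4^J\ge\#\HH_k$. We use Theorem \ref{main} ii) when $\lambda(\ell)<2^J$, and the trivial bound otherwise. The upper limit is then at most
\[
2^{-J}+\sum_{0\le j<J}2^{-j}\,\frac{225\cdot4^j}{\#\HH_k}\ll\frac1{\sqrt k}.\qedhere
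\]
\end{proof}

\section{The remaining cases}\label{rest}

Combined with the results recalled in the introduction, Theorem \ref{main} shows that, in each admissible weight, the conjecture of Deligne, Beilinson and Scholl holds for $L(f\otimes\chi_D,s)$ at every integer, for all but at most $225\,\lambda(D)^2$ forms $f$. We do not show that there are no exceptions. For fixed $D$, however, their Hecke fields have bounded degree. Under Maeda's conjecture, there are therefore only finitely many of them in all weights together.

Two refinements would be natural. The first is to remove the average in Theorem \ref{main} iii). Our proof would give this if $y_\kappa$ could not lie very close to a zero of the series $G$ in \eqref{KL}. The second is to extend Corollary \ref{primes} from primes to all discriminants. The obstacle is that $\lambda(D)$ is at least the number of odd prime factors of $D$. It seems likely that genus theory makes the polynomial $P$ of Theorem \ref{disc} divisible by a correspondingly large power of $2$, which could then be removed before counting zeros. We have not proved this.

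Finally, our method says nothing about root number $-1$. There one expects $L'(f\otimes\chi_D,\kappa)$ to be non-zero for almost all $f$. Our argument depends on the algebraicity of ratios of central values, and we know of no substitute for it in the case of derivatives.

\end{document}
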